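\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\Gg{\mathfrak{G}}
\def\Mg{\mathfrak{M}}
\def\mg{\mathfrak{m}}
\def\sg{\mathfrak{s}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Oc{\mathcal{O}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\em Proof}\,:]}{\hfill$\Box$\endtrivlist}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{A linear approach to the moduli space of entire maximal graphs with isolated singularities in the Lorentz-Minkowski space $\LL^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

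\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Fern\'andez, L\'opez and Souam: the entire maximal graphs in $\LL^3$ with $n+1\geq 2$ ordered singular points and a horizontal end form an analytic manifold of dimension $3n+4$, on which the singular points and the logarithmic growth are global coordinates.

We show that such a graph amounts to a height and $n+1$ disjoint round discs in the plane, each carrying a sign. The graph is recovered from the discs by a linear boundary problem, whose unique solvability comes from the argument principle.

The same construction identifies the topology of the moduli space and its quotient by similarities. It also shows that the two differentiable structures introduced by those authors agree, a question they left open.
\end{abstract}

\section{Introduction}

A spacelike surface in the Lorentz-Minkowski space $\LL^3$ is called maximal when its mean curvature vanishes. By Calabi's theorem \cite{calabi}, an entire maximal graph without singularities is a plane, so the global theory starts when singular points are admitted. Isolated singularities, at which the graph is tangent to a light cone, were studied by Kobayashi \cite{kobayashi} and Ecker \cite{ecker}. Bartnik and Simon \cite{BS} solved the Dirichlet problem. Klyachin \cite{klyachin} obtained existence and uniqueness of entire solutions with given values on the singular set and given flux at infinity. For recent work in which the flux at each singular point is given instead, see \cite{CWZ}.

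Fern\'andez, L\'opez and Souam \cite{FLS} determined the structure of the space of entire maximal graphs with $n+1$ singular points. They encode the Weierstrass data by a divisor on the double of a circular domain, and the core of their work is to show that these divisors form a finite covering $\Sc_n$ of the space of domains. This takes Schauder estimates for families of abelian differentials, a bundle of Jacobians, the theorems of Abel and Riemann-Roch, and a compactness argument. Building on it, Fern\'andez \cite{fernandez} found that the covering has $2^n$ sheets. Alarc\'on and Souam \cite{AS} took another route for graphs over a compact manifold. Their argument rests on the existence and regularity theory of the nonlinear Dirichlet problem.

The proof given here needs none of these tools. On a circular domain with boundary circles $|z-z_j|=|r_j|$, the Weierstrass data are quadratic expressions in two holomorphic functions $a$ and $b$. The $j$-th circle collapses to a cone point when
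$$b=\frac{r_j}{z-z_j}\,\overline{a}$$
on it, and the sign of $r_j$ tells whether the cone opens upwards or downwards. Once the signs are fixed, this condition is {\em linear} over $\R$. A single count of zeros (Lemma \ref{lem:key}) shows that the normalized solution is unique, and hence, by the Fredholm alternative, that it exists and is analytic in the centers and radii. The same count gives $|b|<|a|$, which makes the surface a graph.

The paper is arranged in the following way. Section \ref{sec:prelim} translates graphs into pairs $(a,b)$ and proves a comparison principle. Section \ref{sec:linear} solves the linear problem and reads off the bundle $\Sc_n$. Section \ref{sec:moduli} proves the main theorem of \cite{FLS}, which is statement (A) below, and its complements (B) and (C).

\begin{quote}{\em
Let $n\geq1$. Let $\Gg_n$ be the set of entire maximal graphs over $\{x_3=0\}$ with exactly $n+1$ singular points and vertical limit normal at infinity, and let $\Mg_n$ be the set of these graphs with their singular points ordered.

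{\rm (A)} The singular points and the logarithmic growth map $\Mg_n$ bijectively onto a nonempty open subset of $\R^{3n+4}$. With this chart on $\Mg_n$, there is a unique analytic structure on $\Gg_n$ for which $\Mg_n\to\Gg_n$ is an analytic covering, and it has $(n+1)!$ sheets.

{\rm (B)} The topology of $\Gg_n$ is that of locally uniform convergence.

{\rm (C)} The quotient of $\Mg_n$ by translations, homotheties, rotations about vertical axes and reflections in horizontal planes is an analytic $(3n-1)$-manifold, analytically diffeomorphic to $\Sc_n$. A sequence converges in $\Mg_n$ exactly when its marked conformal structures, Weierstrass data and first singular points converge to those of the limit.}
\end{quote}

Statement (A) uses only Section \ref{sec:prelim} and Subsection \ref{sub:linear}. In proving (C) we also find that the chart in (A) and the Weierstrass data induce the same differentiable structure on $\Mg_n$. This answers a question in Section 4 of \cite{FLS}. Beyond basic function theory, we quote Koebe's uniformization theorem, the behaviour of quasiconformal maps at a puncture, the theorem of turning tangents, the Fredholm alternative and invariance of domain.

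Several ideas are borrowed. From \cite{FLS} come the use of circular domains, the final appeal to uniqueness and invariance of domain, and the argument that singular points persist under uniform convergence. Section \ref{sec:prelim} reproves, in the form we need, their representation results and Klyachin's uniqueness theorem. Writing Weierstrass data in terms of spinors is standard \cite{KS}. When all signs agree, our boundary condition is the classical relation between the Szeg\H{o} and Garabedian kernels \cite{bell}; see \cite{HaS} for half-order differentials in general. The count of zeros is the usual index argument for Riemann-Hilbert problems \cite{vekua}, and the reduction to a compact operator is the method of functional equations \cite{MR}. The last step of Theorem \ref{th:diffeo} is an infinitesimal form of the fixed point index proof of the rigidity of circular domains \cite{HeS}. Related correspondences with multiply connected domains are known for harmonic maps onto punctured planes \cite{DH} and for the Hessian one equation \cite{GMM}.

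\section{Notation and preliminary results}\label{sec:prelim}

We write $\LL^3=\C\times\R$, with points $(x,x_3)$ and metric $|dx|^2-dx_3^2$, and regard gradients as complex numbers. Analytic means real analytic. The graph of a smooth function $u$ is maximal when
\begin{equation}\label{eq:max}
|\nabla u|<1,\qquad \dv F(\nabla u)=0,\qquad\mbox{where } F(\xi)=\frac{\xi}{\sqrt{1-|\xi|^2}}.
\end{equation}
The matrix $DF(\xi)$ is symmetric and positive definite.

An element of $\Gg_n$ is the graph $G$ of a continuous function $u:\C\to\R$ which solves (\ref{eq:max}) away from $n+1$ points $p_0,\ldots,p_n$, does not solve it in a full neighbourhood of any $p_j$, and satisfies $\nabla u\to0$ at infinity. Nothing else is assumed: the conical shape at the $p_j$ and the logarithmic growth will be proved. A {\em mark} is an ordering $\mg=(q_0,\ldots,q_n)$ of the singular points $q_j=(p_j,u(p_j))$, and $\Mg_n$ is the set of pairs $(G,\mg)$.

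Let $X=(f,h)$ map a domain of the $z$-plane to $\LL^3$, and suppose that $f$ has positive Jacobian, that is, $|f_{\bar z}|<|f_z|$. Then $X$ is conformal if and only if $h_z^2=f_z\overline{f_{\bar z}}$. In that case $g=h_z/f_z$ satisfies $g^2=\overline{f_{\bar z}}/f_z$, so $|g|<1$. Writing locally $h=u\circ f$, direct computation gives
\begin{equation}\label{eq:gauss}
|df|^2-dh^2=|f_z|^2(1-|g|^2)^2|dz|^2,\qquad \nabla u\circ f=\frac{2\bar g}{1+|g|^2}.
\end{equation}
Such an $X$ is maximal if and only if it is harmonic. Then $g$ and $\phi_3=2h_z\,dz$ are holomorphic, and they are called the Weierstrass data of $X$.

We shall use two classical facts.
\begin{itemize}
\item[(K)] (Koebe; see \cite{HeS}.) A Riemann surface homeomorphic to a finitely punctured sphere is biholomorphic to the complement in $\overline\C$ of finitely many disjoint closed round discs and points. Any biholomorphism between two such domains is a M\"obius transformation.
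\item[(Q)] (See \cite{LV}.) Let $f$ map a plane domain quasiconformally onto $\{x\in\C:|x|>R\}$, where $R>0$. Then the boundary component corresponding to $x=\infty$ is a point. If this point is $z=\infty$, then $f=O(|z|^N)$ there for some $N$, by H\"older continuity.
\end{itemize}

\subsection{Signed circular domains and winding numbers}

Let $\Dc_n\subset(\C\times\R)^{n+1}=\R^{3n+3}$ be the open set of all $v=(z_j,r_j)_{j=0}^n$ such that
$$r_j\neq0,\qquad |z_i-z_j|>|r_i|+|r_j|\quad(i\neq j).$$
The radii may be negative. For $v\in\Dc_n$ put
$$C_j=\{|z-z_j|=|r_j|\},\qquad \zeta_j(z)=\frac{r_j}{z-z_j},$$
and let $\Omega=\Omega(v)\subset\C$ be the open set lying outside all the circles $C_j$. Note that $|\zeta_j|=1$ on $C_j$. We denote by $\Oc(v)$ the space of functions holomorphic in a neighbourhood of $\overline\Omega\cup\{\infty\}$.

If $\varphi\not\equiv0$ is holomorphic near $C_j$, let $\ind_j\varphi$ be its winding number along a slightly larger concentric circle, run counterclockwise. For example, $\ind_j\zeta_j=-1$. Zeros are always counted with multiplicity. By the argument principle,
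\begin{equation}\label{eq:arg}
\#\{\mbox{zeros of $\varphi$ in }\Omega\cup\{\infty\}\}=-\sum_{j=0}^n\ind_j\varphi\qquad\mbox{for } 0\not\equiv\varphi\in\Oc(v).
\end{equation}

\begin{lemma}\label{lem:wind}
Let $\varphi\not\equiv0$ be holomorphic near $C_j$.
\begin{itemize}
\item[\rm(i)] If $\varphi$ is real on $C_j$, then it has exactly $2\ind_j\varphi$ zeros on $C_j$.
\item[\rm(ii)] If $|\varphi|=1$ on $C_j$ and $|\varphi|<1$ just outside, then $\ind_j\varphi\leq-1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Schwarz reflection, the winding number along a slightly smaller circle is $-\ind_j\varphi$. Apply the argument principle between the two circles.

(ii) By the Cauchy-Riemann equations for $\log\varphi$, the argument of $\varphi$ is nonincreasing along $C_j$. It is not constant, because $\varphi$ is not.
\end{proof}

\subsection{Spinor representation of entire maximal graphs}

\begin{definition}
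A spinor pair on $v\in\Dc_n$ consists of $a,b\in\Oc(v)$ such that
\begin{equation}\label{eq:pair}
a(\infty)=1,\qquad b(\infty)=0,\qquad b=\zeta_j\,\bar a\ \mbox{ on each }C_j.
\end{equation}
It is regular if $|b|<|a|$ in $\Omega$ and $a$ has no zeros on $\partial\Omega$.
\end{definition}

Given a spinor pair and $t\in\R$, we define a harmonic map $X=(f,h)$ on $\overline\Omega$ by
\begin{equation}\label{eq:X}
df=a^2dz+\overline{b^2dz},\qquad dh=2\re(ab\,dz).
\end{equation}
Along $C_j$ we have $z=z_j+r_je^{i\theta}$, $\zeta_j=e^{-i\theta}$ and $dz=ir_je^{i\theta}d\theta$, so both closed forms vanish there by (\ref{eq:pair}). Hence they are exact, and $X$ is constant on each $C_j$. Exactness also gives $a^2=1+O(z^{-2})$ and $2ab=c/z+O(z^{-2})$ with $c$ real. We may therefore fix the constants of integration by requiring that
\begin{equation}\label{eq:norm}
f-z\quad\mbox{and}\quad h-c\log|z|-t\quad\mbox{be harmonic and zero at }\infty.
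\end{equation}

\begin{proposition}\label{pro:graph}
If the pair is regular, then $X(\overline\Omega)$ belongs to $\Gg_n$, with singular points $q_j=X(C_j)$. The function $u$ of which it is the graph satisfies
\begin{gather}
u(x)-u(p_j)=(\operatorname{sign}r_j+o(1))\,|x-p_j|\quad\mbox{as }x\to p_j,\label{eq:cone}\\
u=c\log|x|+t+o(1),\qquad\nabla u=\frac{c\,x}{|x|^2}+O(|x|^{-2})\quad\mbox{as }x\to\infty.\label{eq:end}
\end{gather}
Thus the singularities are conelike, and $c$ is the logarithmic growth.
\end{proposition}
\begin{proof}
Put $p_j=f(C_j)$ and $P=\{p_0,\ldots,p_n\}$. In $\Omega$ the Jacobian of $f$ is $|a|^4-|b|^4>0$. For $x\notin P$, the function $f-x$ has winding number $1$ along a large circle and $0$ along each $C_j$, so $x$ has exactly one preimage. As $f$ is open on $\Omega$, it is injective there. It omits $p_j$ on $\Omega$, since otherwise the values taken close to $C_j$ would be taken twice. So $f:\Omega\to\C-P$ is a diffeomorphism, and comparing first Betti numbers shows that the $p_j$ are distinct.

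Since $f:\overline\Omega\to\C$ is proper and onto, the equation $h=u\circ f$ defines a continuous function $u$. It solves (\ref{eq:max}) off $P$, because $X$ is conformal and harmonic. By (\ref{eq:pair}) and (\ref{eq:X}),
$$\frac{\partial}{\partial s}\Big|_{s=1}X(z_j+sr_je^{i\theta})=2r_j\,(a^2e^{i\theta},|a|^2).$$
This is a nonzero lightlike vector, which proves (\ref{eq:cone}). In particular $p_j$ is singular. Finally, (\ref{eq:end}) follows from (\ref{eq:norm}), (\ref{eq:gauss}) and $2g=2b/a=c/z+O(z^{-2})$.
\end{proof}

\begin{proposition}\label{pro:pair}
Every $(G,\mg)\in\Mg_n$ arises in this way from a regular pair, for exactly one $(v,t)\in\Dc_n\times\R$.
\end{proposition}
\begin{proof}
By (K), the regular part of $G$ has a conformal, hence harmonic, parametrization $X=(f,h)$ on a domain $\Omega$ bounded by circles and points, with $f$ orientation preserving. Since $\nabla u\to0$, the map $f$ is quasiconformal near the end of $G$. By (Q) the end corresponds to a point, which we place at $z=\infty$, and $f$ has polynomial growth there. As $f$ is harmonic, $f_z$ is then meromorphic at $\infty$. At each of the other $n+1$ boundary components, $X$ tends to one of the points $q_j$, and we number them accordingly.

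\begin{quote}{\bf Claim:} {\em $f_z$ has winding number zero along every circle $\gamma\subset\Omega$.}\end{quote}

Run $\gamma$ counterclockwise. Since $f$ preserves the orientation and the end at infinity, $f\circ\gamma$ is a positively oriented Jordan curve. By the theorem of turning tangents, $(f\circ\gamma)'=f_z\gamma'+f_{\bar z}\overline{\gamma'}$ has winding number $1$. So does $f_z\gamma'$, because $|f_{\bar z}|<|f_z|$. This proves the claim.

It follows that $f_z(\infty)\neq0,\infty$, and after multiplying $z$ by a constant we have $f_z(\infty)=1$. By (\ref{eq:gauss}), $g$ is holomorphic at $\infty$ and $g(\infty)=0$.

Suppose that the $j$-th boundary component is a point. Then $X$ and $g$, being bounded, extend to it. There $f_z\neq0$ by the claim, and $|g|<1$ by the maximum principle. So $u=h\circ f^{-1}$ solves (\ref{eq:max}) around $p_j$, a contradiction.

Hence this component is a circle $C_j$, with center $z_j$, say. As $X$ is constant on $C_j$, it extends harmonically across it. The function $g$ extends meromorphically, with no poles on $C_j$ since $|g|<1$ in $\Omega$. The constancy of $f$ gives $|f_z|=|f_{\bar z}|$, and so $|g|=1$, on $C_j$. The constancy of $h$ says that
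$$\varphi=(z-z_j)h_z=(z-z_j)\,g\,f_z$$
is real on $C_j$. By the claim and Lemma \ref{lem:wind}(ii), $\ind_j\varphi=1+\ind_jg\leq0$. By Lemma \ref{lem:wind}(i), $\varphi$ has no zeros on $C_j$. Let $r_j$ be the radius of $C_j$ taken with the sign of $\varphi$, so that $\varphi=r_j|f_z|$ on $C_j$. This defines $v\in\Dc_n$.

Now $f_z\in\Oc(v)$ has no zeros and all its winding numbers vanish. Therefore $f_z=a^2$ with $a\in\Oc(v)$ and $a(\infty)=1$. Put $b=ga$. Then (\ref{eq:X}) holds, and $\varphi=r_j|f_z|$ reads $b=\zeta_j\bar a$, so $(a,b)$ is a regular pair. A translation of $z$ and a choice of $t$ give (\ref{eq:norm}).

Two such parametrizations of $(G,\mg)$ differ by a biholomorphism of the form $z+o(1)$ at infinity, which is the identity by (K). So the circles are determined, the signs are determined by (\ref{eq:cone}), and $t$ is determined by (\ref{eq:end}).
\end{proof}

\subsection{Comparison and uniqueness}

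\begin{lemma}\label{lem:comp}
Let $P\subset\C$ be finite and nonempty. Let $M$ be a smooth field of positive definite symmetric matrices on $\C-P$, bounded near infinity. Let $w:\C\to\R$ be continuous, zero on $P$, and a smooth solution of $\dv(M\nabla w)=0$ off $P$. If $\nabla w=\kappa x/|x|^2+O(|x|^{-2})$ at infinity with $\kappa\leq0$, then $w\leq0$.
\end{lemma}
\begin{proof}
For $\delta>0$ the function $w_\delta=\max(w-\delta,0)$ vanishes near $P$. So for large $R$,
$$\int_{|x|<R}\langle M\nabla w_\delta,\nabla w_\delta\rangle=\int_{|x|=R}w_\delta\,\langle M\nabla w,x/R\rangle.$$
We have $w=\kappa\log|x|+O(1)$. The right side is thus eventually zero if $\kappa<0$, and is $O(1/R)$ if $\kappa=0$. Hence $w_\delta$ is constant, and the constant is $0$.
\end{proof}

\begin{corollary}\label{co:comp}
Let $u_1,u_2$ define graphs in $\Gg_n$ with the same singular points in $\LL^3$ and logarithmic growths $c_1\leq c_2$. Then $u_1\leq u_2$. In particular, $u_1=u_2$ if $c_1=c_2$.
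\end{corollary}
\begin{proof}
By (\ref{eq:end}), the lemma applies to $w=u_1-u_2$ and $M=\int_0^1DF(\nabla u_2+s\nabla w)\,ds$.
\end{proof}

\section{The space of signed circular domains and its associated spinors}\label{sec:linear}

\subsection{The linear boundary problem}\label{sub:linear}

We obtain spinor pairs from the following real linear problem for one function:
\begin{equation}\label{eq:RH}
\psi\in\Oc(v),\qquad\psi=\zeta_j\overline\psi\ \mbox{ on each }C_j.
\end{equation}

\begin{lemma}\label{lem:key}
A solution $\psi\not\equiv0$ of (\ref{eq:RH}) has no zeros in $\Omega\cup\{\infty\}$. On each $C_j$ it has exactly one zero, which is simple.
\end{lemma}
\begin{proof}
On $C_j$ the function $\psi^2/\zeta_j=|\psi|^2$ is real. By Lemma \ref{lem:wind}(i), $\psi$ has $\ind_j(\psi^2/\zeta_j)=2\ind_j\psi+1$ zeros on $C_j$. Hence $\ind_j\psi\geq0$ for every $j$. By (\ref{eq:arg}) all these integers vanish, and $\psi$ has no zeros in $\Omega\cup\{\infty\}$.
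\end{proof}

\begin{theorem}[Existence and uniqueness]\label{th:linear}
Each $v\in\Dc_n$ carries exactly one spinor pair, and this pair is regular. The functions $a$ and $b$ are analytic in $(v,z)$ on a neighbourhood of $\{(v,z):z\in\overline{\Omega(v)}\cup\{\infty\}\}$.
\end{theorem}
\begin{proof}
We first solve (\ref{eq:RH}) with a prescribed value $\psi(\infty)=\lambda\in\C$. By Cauchy's formula, each $\psi\in\Oc(v)$ has a unique decomposition
$$\psi=\lambda+\sum_{j=0}^n\zeta_j\,\varphi_j(\zeta_j),$$
with $\varphi_j$ holomorphic near the closed unit disc. Let $\mathcal A$ be the space of functions continuous on that disc and holomorphic inside, with the sup norm. Write $\varphi^*(\zeta)=\overline{\varphi(\bar\zeta)}$, and define a real linear operator $K_v$ on $\mathcal A^{n+1}$ by
$$(K_v\varphi)_j=\sum_{i\neq j}m_{ij}\cdot(\varphi_i^*\circ m_{ij}),\qquad m_{ij}(\zeta)=\frac{r_i}{\bar z_j-\bar z_i+r_j\zeta}.$$
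Since $|z_i-z_j|>|r_i|+|r_j|$, we have $|m_{ij}|<1$ on a disc $|\zeta|\leq\rho$, where $\rho>1$ can be chosen locally independent of $v$. So $K_v\varphi$ is holomorphic and bounded by $n\|\varphi\|$ on this larger disc, and $K_v$ is compact by Montel's theorem.

At the point of $C_j$ where $\zeta_j=\zeta$, we have $\zeta_i=\overline{m_{ij}(\zeta)}$ for $i\neq j$. Consequently
$$\psi-\zeta_j\overline\psi=\zeta\,d_j(\zeta)-\overline{d_j(\zeta)},\qquad\mbox{where } d_j=\varphi_j-\bar\lambda-(K_v\varphi)_j.$$
The Fourier series of $\zeta d_j$ and $\overline{d_j}$ have no frequency in common, so this vanishes on $C_j$ only if $d_j=0$. Thus (\ref{eq:RH}) is equivalent to
\begin{equation}\label{eq:fred}
\varphi-K_v\varphi=(\bar\lambda,\ldots,\bar\lambda).
\end{equation}
Note that a solution of (\ref{eq:fred}) in $\mathcal A^{n+1}$ is automatically holomorphic for $|\zeta|<\rho$. If $\lambda=0$, Lemma \ref{lem:key} gives $\psi=0$ and hence $\varphi=0$. So $I-K_v$ is injective, and it is invertible by the Fredholm alternative. We obtain a unique solution $\psi_\lambda$ for every $\lambda$.

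If $\chi\in\mathcal A$ has Taylor coefficients $\chi_k$, then $|\chi_k|\leq\|\chi\|$ and $m\cdot(\chi^*\circ m)=\sum_k\overline{\chi_k}\,m^{k+1}$. As an operator acting on $\chi$, this is a power series in $m\in\mathcal A$ which converges in norm for $\|m\|<1$. Hence $K_v$ and $(I-K_v)^{-1}$ are analytic in $v$. So the $\varphi_j$ are analytic in $(v,\zeta)$ for $|\zeta|<1$, and then for $|\zeta|<\rho$ by (\ref{eq:fred}). Thus $\psi_\lambda$ is analytic in $(v,z)$ in the stated sense.

Put $a=(\psi_1-i\psi_i)/2$ and $b=(\psi_1+i\psi_i)/2$, where $i=\sqrt{-1}$. These functions satisfy (\ref{eq:pair}). Conversely, for any spinor pair, $\lambda a+\bar\lambda b$ solves (\ref{eq:RH}), and so
$$\lambda a+\bar\lambda b=\psi_\lambda\qquad\mbox{for all }\lambda\in\C.$$
This proves uniqueness.

If $|a|=|b|$ at a point of $\Omega$, then some $\psi_\lambda$ with $\lambda\neq0$ vanishes there, contrary to Lemma \ref{lem:key}. As $|b|<|a|$ at $\infty$, the same holds throughout $\Omega$. If $a=0$ at a point of $C_j$, then (\ref{eq:pair}) gives $b=0$ and $|a'|=|b'|$ at that point. Some $\psi_\lambda$ with $\lambda\neq0$ then has a multiple zero there, again contrary to the lemma. So the pair is regular.
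\end{proof}

We denote by $X_{v,t}$ the map defined by this pair through (\ref{eq:X}) and (\ref{eq:norm}), and by $\Gamma(v,t)$ the resulting marked graph.

\begin{corollary}\label{co:param}
The map $\Gamma:\Dc_n\times\R\to\Mg_n$ is a bijection. The map $X_{v,t}(z)$ is analytic in $(v,t,z)$ up to and across the boundary circles, and $q_0,\ldots,q_n,c$ are analytic in $(v,t)$.
\end{corollary}
\begin{proof}
Bijectivity follows from Propositions \ref{pro:graph} and \ref{pro:pair} and Theorem \ref{th:linear}. The number $c$ is a Taylor coefficient of $2ab$ at $\infty$, so it is analytic. The two functions in (\ref{eq:norm}) are integrals from $\infty$ of forms analytic in $(v,1/z)$, so they are analytic too. Integrating (\ref{eq:X}) along paths carries the analyticity of $X_{v,t}$ to the rest of the domain. Finally, $q_j=X_{v,t}(z_j+r_j)$.
\end{proof}

\subsection{The spinorial bundle}

This subsection is needed only for (C). Put
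$$\Tc_n^\pm=\{v\in\Dc_n:\ z_0=0,\ r_0=1,\ z_1\in(0,\infty)\},$$
an open subset of $\R^{3n-1}$. The part $\Tc_n$ where all radii are positive is the space of marked conformal structures used in \cite{FLS}. Let $v\mapsto|v|$ be the map which drops the signs of the radii. It exhibits $\Tc_n^\pm$ as $2^n$ disjoint copies of $\Tc_n$.

For $v\in\Tc_n$, let $N(v)$ be the double of $\overline\Omega\cup\{\infty\}$. This is a compact Riemann surface of genus $n$ with a mirror involution $J$. Let $\mathfrak{Div}_n$ be the manifold of pairs $(v,D)$, where $v\in\Tc_n$ and $D$ is an effective divisor of degree $n$ in $\Omega(v)\cup\{\infty\}$. Its local coordinates are $v$ and the power sums of each cluster of points of $D$, taken in the coordinate $z$ or $1/z$. The {\em spinorial bundle} is
$$\Sc_n=\{(v,D)\in\mathfrak{Div}_n:\ 2D-2J(\infty)\mbox{ is a canonical divisor of }N(v)\}.$$
Here canonical means the divisor of a meromorphic $1$-form. In \cite{FLS} the same condition is written by means of the Abel-Jacobi map.

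\begin{theorem}[Structure]\label{th:spin}
For $v\in\Tc_n^\pm$ with spinor pair $(a,b)$, write the divisor of $b$ as $D_v+\infty$. Then $\Sc_n$ is an analytic submanifold of $\mathfrak{Div}_n$, and $\sigma(v)=(|v|,D_v)$ is an analytic diffeomorphism of $\Tc_n^\pm$ onto $\Sc_n$.
\end{theorem}
\begin{proof}
Given a meromorphic $1$-form $\omega$ on the double, write $\omega=B\,dz$ and $-\overline{J^*\omega}=A\,dz$ on $\overline\Omega\cup\{\infty\}$. This identifies such forms with the pairs of meromorphic functions for which $A\,dz+\overline{B\,dz}=0$ along the boundary, that is,
$$B=\zeta_j^2\,\overline A\quad\mbox{on each }C_j.$$
The divisor of $\omega$ is $2D-2J(\infty)$ exactly when $A$ has neither zeros nor poles and $B$ has divisor $2(D+\infty)$. Taking $(A,B)=(a^2,b^2)$ shows that $\sigma(v)\in\Sc_n$; the degree of $D_v$ is $n$ because canonical divisors have degree $2n-2$.

Conversely, let $(v,D)\in\Sc_n$. There is a unique $\omega$ with divisor $2D-2J(\infty)$ and $A(\infty)=1$. The holomorphic function $B/A$ has modulus $1$ on the boundary and vanishes at $\infty$, so its modulus is less than $1$ in $\Omega$. By Lemma \ref{lem:wind}(ii),
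$$-1\geq\ind_j(B/A)=-2-2\ind_jA.$$
Hence $\ind_jA\geq0$, and (\ref{eq:arg}) gives $\ind_jA=0$ and $\ind_jB=-2$. All winding numbers and orders of zeros being even, we can write $A=a^2$ and $B=b^2$ with $a(\infty)=1$. Then $b=\varepsilon_j\zeta_j\bar a$ on $C_j$, with $\varepsilon_j=\pm1$. Exactly one of the two choices of $b$ has $\varepsilon_0=1$. With this choice, $(z_j,\varepsilon_jr_j)_{j=0}^n$ is the unique preimage of $(v,D)$ under $\sigma$.

The power sums of the zeros of $b$ are contour integrals against $db/b$, so $D_v$ is analytic in $v$. Thus $\Sc_n$ is the disjoint union of the images of $2^n$ analytic sections of $\mathfrak{Div}_n\to\Tc_n$, and the theorem follows.
\end{proof}

In particular we recover the number of sheets found in \cite{fernandez}.

\section{The moduli space of entire maximal graphs}\label{sec:moduli}

As in \cite{FLS}, define $\sg_1:\Mg_n\to\Gg_n$ and $\sg_2:\Mg_n\to\R^{3n+4}$ by $\sg_1(G,\mg)=G$ and $\sg_2(G,\mg)=(\mg,c)$. Put
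$$\Phi=\sg_2\circ\Gamma:\Dc_n\times\R\longrightarrow\R^{3n+4}.$$

\begin{theorem}[Main theorem]\label{th:main}
The map $\sg_2$ is a bijection onto a nonempty open subset of $\R^{3n+4}$, and so is a global analytic chart of $\Mg_n$. For this structure $\Gamma$ is a homeomorphism. There is a unique analytic structure on $\Gg_n$ for which $\sg_1$ is an analytic covering, and this covering has $(n+1)!$ sheets.
\end{theorem}
\begin{proof}
By Corollary \ref{co:comp}, $\sg_2$ is injective. By Corollary \ref{co:param}, $\Phi$ is therefore a continuous injection with image $\sg_2(\Mg_n)$. Its domain is a nonempty open subset of $\R^{3n+4}$. By invariance of domain, the image is open and $\Phi$ is a homeomorphism onto it.

The symmetric group on $n+1$ letters acts on $\Mg_n$ by reordering the mark, and its orbits are the fibers of $\sg_1$. The action is linear in the chart $\sg_2$, and it is free because the $q_j$ are distinct. A free action of a finite group is properly discontinuous, which gives the last assertion.
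\end{proof}

This proves (A). We turn to (B).

\begin{theorem}\label{th:top}
Let $G_k,G\in\Gg_n$ be the graphs of $u_k,u$. Then $G_k\to G$ in the manifold $\Gg_n$ if and only if $u_k\to u$ locally uniformly in $\C$.
\end{theorem}
\begin{proof}
Suppose that $G_k\to G$. By Theorem \ref{th:main}, for suitable marks the parameters $(v_k,t_k)$ converge to $(v,t)$. So the corresponding maps $(f_k,h_k)$ converge to $(f,h)$ at each $z\in\Omega(v)$. The functions $u_k$ are $1$-Lipschitz, whence
$$|u_k(f(z))-u(f(z))|\leq|f(z)-f_k(z)|+|h_k(z)-h(z)|\longrightarrow0.$$
For $1$-Lipschitz functions, convergence on a dense set implies locally uniform convergence.

Suppose now that $u_k\to u$ locally uniformly. By (\ref{eq:cone}), each $p_j$ is a strict local extremum of $u$, say a minimum. Fix a small closed disc centered at $p_j$. For large $k$, the minimum of $u_k$ on this disc is not attained on its boundary. By the maximum principle, the disc contains a singular point of $u_k$. As $u_k$ has exactly $n+1$ singular points, we can choose marks with $\mg_k\to\mg$.

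It remains to show that the growths $c_k$ tend to $c$. Let $\delta>0$ be small. The open set $\sg_2(\Mg_n)$ contains $(\mg,c+\delta)$, and it contains $(\mg_k,c+\delta)$ for large $k$. Let $u^+$ and $u_k^+$ be the corresponding functions. By the first part, $u_k^+\to u^+$. If $c_k\geq c+\delta$ for infinitely many $k$, then $u_k\geq u_k^+$ for these $k$ by Corollary \ref{co:comp}. In the limit $u\geq u^+$, which contradicts (\ref{eq:end}). The case $c_k\leq c-\delta$ is excluded in the same way.
\end{proof}

To obtain a diffeomorphism in (C), we linearize the uniqueness argument.

\begin{theorem}\label{th:diffeo}
The map $\Gamma:\Dc_n\times\R\to\Mg_n$ is an analytic diffeomorphism.
\end{theorem}
\begin{proof}
By the inverse function theorem, it suffices to prove that $d\Phi$ is injective. Take a smooth curve $s\mapsto(v(s),t(s))$. A dot denotes the derivative at $s=0$, with $z$ or $x$ held fixed. Assume that $\dot c=0$ and $\dot q_j=0$ for all $j$.

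We first show that $\dot u=0$. Differentiating (\ref{eq:max}) and $h=u\circ f$ at regular points gives
$$\dv\big(DF(\nabla u)\nabla\dot u\big)=0,\qquad \dot u\circ f=\dot h-\langle\nabla u\circ f,\dot f\rangle.$$
Since $\dot c=0$, (\ref{eq:gauss}) and (\ref{eq:norm}) show that $\dot u\circ f$ is a smooth function of $1/z$ at $\infty$. Hence $\nabla\dot u=O(|x|^{-2})$. Next let $L_j=\dot z_j+\dot r_j/\zeta_j$, regarded as a vector field. Differentiating $X(z_j+r_je^{i\theta})=q_j$ gives
\begin{equation}\label{eq:bdry}
\dot X+dX(L_j)=0\quad\mbox{on }C_j.
\end{equation}
Because $dh=\langle\nabla u\circ f,df\rangle$, we may write
$$\dot u\circ f=\big(\dot h+dh(L_j)\big)-\big\langle\nabla u\circ f,\ \dot f+df(L_j)\big\rangle.$$
By (\ref{eq:bdry}) and $|\nabla u|<1$, it follows that $\dot u\to0$ at $p_j$. Lemma \ref{lem:comp}, applied to $\pm\dot u$, now gives $\dot u=0$.

Thus $\dot X$ is tangent to the surface: $\dot X=dX(V)=VX_z+\overline VX_{\bar z}$ for a smooth function $V:\Omega\to\C$. Differentiate the conformality relation $\langle X_z,X_z\rangle=0$, where the Lorentzian product is extended bilinearly. Using $\langle X_{zz},X_z\rangle=0$ and $X_{z\bar z}=0$, we get
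$$0=\langle\dot X_z,X_z\rangle=\overline{V_{\bar z}}\,\langle X_{\bar z},X_z\rangle.$$
So $V$ is holomorphic, and $V(\infty)=0$ by (\ref{eq:norm}). The last coordinate of (\ref{eq:bdry}) says that $\re\big(ab\,(V+L_j)\big)$ tends to $0$ at $C_j$. On $C_j$ we have $ab=\zeta_j|a|^2\neq0$. By Schwarz reflection $V\in\Oc(v)$, and $\re\big(\zeta_j(V+L_j)\big)=0$ on $C_j$. Equivalently, for any $\lambda\in\C$,
\begin{equation}\label{eq:V}
\re\big(\zeta_j(V-\lambda)\big)=-\dot r_j-\re\big(\zeta_j(\dot z_j+\lambda)\big)\quad\mbox{on }C_j.
\end{equation}

Suppose that $V$ is not constant. Since $V(\Omega)$ is open and $V(\partial\Omega)$ has measure zero, we can pick $\lambda\in V(\Omega)-V(\partial\Omega)$ different from all the $-\dot z_j$. The right side of (\ref{eq:V}) vanishes at no more than two points of $C_j$. So the loop $\zeta_j(V-\lambda)$ meets the imaginary axis at most twice, and its winding number is at least $-1$. This means that $\ind_j(V-\lambda)\geq0$ for all $j$. By (\ref{eq:arg}), $V-\lambda$ has no zeros in $\Omega$, a contradiction.

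Therefore $V=0$. Now (\ref{eq:V}) with $\lambda=0$ gives $\dot z_j=0$ and $\dot r_j=0$, and $\dot h=0$ gives $\dot t=0$.
\end{proof}

Let $\Rc$ be the group generated by the similarities listed in (C). Its elements are the maps
$$R(x,x_3)=(\alpha x+\beta,\ \mu x_3+\tau),\qquad\alpha,\beta\in\C,\quad\mu,\tau\in\R,\quad|\alpha|=|\mu|>0.$$
Put $\hat\Mg_n=\Mg_n/\Rc$.

By Proposition \ref{pro:pair} and (K), a marked graph has a unique conformal parametrization on a domain $\Omega(v)$ with $v\in\Tc_n$ which respects the mark and the orientation. Let $(g,\phi_3)$ be its Weierstrass data, and let $D+\infty$ be the divisor of $g$. Following \cite{FLS}, set
$$\Ec(G,\mg)=\Big((v,D),\ q_0,\ g(1),\ \frac{\phi_3}{dz}(1)\Big).$$
The conventions of \cite{FLS} are obtained by first reflecting the graph by $x\mapsto\bar x$ and then replacing $g$ by $ig$. The reflection is linear in the chart $\sg_2$, so this does not affect the next statement.

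\begin{corollary}
The quotient $\hat\Mg_n$ has a unique analytic structure for which $\Mg_n\to\hat\Mg_n$ is an analytic submersion. It has dimension $3n-1$ and is analytically diffeomorphic to $\Sc_n$. Moreover,
$$\Ec:\Mg_n\longrightarrow\Sc_n\times\R^3\times\mathbb S^1\times\R^*$$
is an analytic diffeomorphism, and convergence in $\Mg_n$ is equivalent to the convergence of $v\in\Tc_n$, of $q_0$, and of $(g,\phi_3/dz)$ uniformly up to the boundary.
\end{corollary}
\begin{proof}
In the variable $\alpha z+\beta$, the map $R\circ X_{v,t}$ is given by (\ref{eq:X}) for the spinor pair $(a,\mu b/\alpha)$. So $R$ acts on the parameters by
$$z_j\mapsto\alpha z_j+\beta,\qquad r_j\mapsto\mu r_j,\qquad t\mapsto\mu(t-c\log|\alpha|)+\tau.$$
It follows that $(R,v)\mapsto R\cdot(v,0)$ is an analytic diffeomorphism of $\Rc\times\Tc_n^\pm$ onto $\Dc_n\times\R$. Indeed, from the image point one reads off $\beta=z_0$, $\mu=r_0$ and $\arg\alpha=\arg(z_1-z_0)$, and then $v$ and $\tau$. By Theorem \ref{th:diffeo}, this identifies $\Mg_n$ analytically and equivariantly with $\Rc\times\Tc_n^\pm$. Hence $\hat\Mg_n$ is identified with $\Tc_n^\pm$, and with $\Sc_n$ by Theorem \ref{th:spin}. The structure is unique because a surjective submersion has local sections.

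The marked graph corresponding to $(R,v)$ is parametrized by $R\circ X_{v,0}$ on $\Omega(|v|)$. Its Weierstrass data are $g=\mu b/(\alpha a)$ and $\phi_3=2\mu ab\,dz$. Since $b(1)=\overline{a(1)}\neq0$,
$$\Ec(R,v)=\Big(\sigma(v),\ R(X_{v,0}(1)),\ \frac{\mu\,\overline{a(1)}}{\alpha\,a(1)},\ 2\mu|a(1)|^2\Big).$$
This map is analytic. Given any point of the target, one solves uniquely and analytically for $v$, $\mu$, $\alpha$ and $(\beta,\tau)$, in that order. So $\Ec$ is an analytic diffeomorphism.

By these formulas and Theorem \ref{th:linear}, convergence in $\Mg_n$ implies convergence of the domains, of the Weierstrass data and of $q_0$. Conversely, if these converge, then so do the divisors $D$, by Hurwitz's theorem, and hence so do the values of $\Ec$.
\end{proof}

This proves (C), and shows that $\sg_2$ and $\Ec$ define the same analytic structure on $\Mg_n$.

\end{document}
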